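\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[algoruled,noend,linesnumbered]{algorithm2e}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Convex Program Duality, Proportional Fairness,\\ and the Price of Truthfulness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study mechanisms without money for dividing divisible goods, and determine how large a fraction of her proportionally fair utility can be promised to every agent. We obtain:
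\begin{itemize}
\item An upper bound of $1/e+o(1)$ on the fraction that any truthful mechanism can guarantee as the number of agents grows, even for additive valuations and equal entitlements. The Partial Allocation mechanism of Cole, Gkatzelis and Goel (2013) guarantees $1/e$, and is therefore optimal. The previous bound, from the same paper, was $1/2+o(1)$.
\item The exact trade-off between incentives and fairness. If lying may multiply an agent's utility by at most $\alpha\in[1,2]$, then the best possible fraction is
\[\textstyle \rho(\alpha)=\inf_{r\in\{1,2,\dots\}}\left(\frac{\alpha r}{r+1}\right)^{r}.\]
We give a mechanism that attains it for all concave homogeneous valuations.
\item The same impossibility results for randomized Bayesian mechanisms with known independent priors.
\end{itemize}
Both sides of the argument use the dual of the Eisenberg-Gale program. On the positive side, a single dual solution bounds the gain from every misreport. On the negative side, the dual prices reduce the analysis of a random Fisher market to a parking process on a binary tree.
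\end{abstract}

\section{Introduction}\label{sec:intro}

In 2013, Cole, Gkatzelis and Goel~\cite{CGG13} gave a truthful mechanism, without payments, that approximates the \emph{proportionally fair} (PF) division of a set of divisible goods. The PF allocation maximizes the Nash social welfare. It is the solution of the Eisenberg-Gale (EG) convex program~\cite{EG59,Eis61} and the equilibrium allocation of a Fisher market, and with equal budgets it is envy-free and Pareto optimal~\cite{Var74}. However, an agent with an additive valuation can nearly double her utility by lying to the PF rule~\cite{CDZZ12}. The \emph{Partial Allocation} (PA) mechanism of~\cite{CGG13} removes this incentive by discarding part of each agent's PF bundle, in the amount of a VCG payment on a logarithmic scale. Each agent keeps at least a $1/e\approx 0.368$ fraction of her PF utility. In the other direction, \cite{CGG13} proved that no truthful mechanism for $n$ agents guarantees more than $(n+1)/(2n)$, and left open where between $1/e$ and $1/2$ the truth lies. To our knowledge, neither bound has been improved since.

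There are good reasons to expect a mechanism better than PA, at least for additive valuations. PA may throw away $63\%$ of everything. It never gives an agent a good outside her PF bundle, and it scales all the goods in that bundle by the same factor. Proving PA optimal means ruling out every way of recycling the discarded goods. Moreover, the hard markets cannot be the obvious ones on which PA is wasteful: when all goods are in high demand, a different truthful mechanism from~\cite{CGG13} has a guarantee close to $1$.

In this paper we show that PA is nevertheless optimal. Every truthful mechanism for $n$ agents with additive valuations and equal budgets has a guarantee of at most
\[\frac1e+O\!\left(\frac{\log\log n}{\log n}\right).\]
We assume nothing about the mechanism besides feasibility and truthfulness. The bound continues to hold if the mechanism is randomized, if the valuations are drawn independently from priors that it knows, and if both truthfulness and fairness are required only in expectation over the other agents' valuations.

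We also determine what can be gained by relaxing truthfulness. A mechanism has \emph{incentive ratio} at most $\alpha$ if no misreport multiplies an agent's utility by more than $\alpha$~\cite{CDZ11,CDZZ12}. Bei, Tao, Wu and Yang~\cite{BTWY25} interpolated between PA and the PF rule in order to trade the incentive ratio against the guarantee, but the optimal trade-off was not known. We show that for every $\alpha\in[1,2]$ the best guarantee that holds for any number of agents is exactly
\begin{equation}\label{eq:rho}
\rho(\alpha):=\inf_{r\in\{1,2,\dots\}}\left(\frac{\alpha r}{r+1}\right)^{r}.
\end{equation}
Thus $\rho(1)=1/e$, and $\rho(\alpha)=\alpha/2$ for $\alpha\geq 9/8$. Near $\alpha=1$ the curve is steep, since $\rho(1+\delta)=e^{-1}(1+\sqrt{2\delta}+O(\delta))$. For instance, tolerating a gain of one percent raises the guarantee from $0.368$ to $0.42$.

We write the dual of the EG program in the form given by Cole, Devanur, Gkatzelis, Jain, Mai, Vazirani and Yazdanbod~\cite{CDG17}, who dualize Fisher market programs by means of Fenchel conjugates and then reason about the market on the dual side. The supplies of the goods appear only in the objective of the dual. Hence the equilibrium prices remain dual feasible whatever bundle a lying agent takes away from the others. This gives a linear inequality: a lie that raises an agent's externality by $\Delta$ raises the value of her PF bundle by a factor of at most $1+\Delta$. Our mechanism is the best scaling rule that this inequality allows. The lower bound turns the same factor $1+\Delta$ into a constraint on \emph{every} mechanism, and applies it $r$ times with $\Delta=1/r$.

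One application of this constraint, with $\Delta=1$, is essentially the $1/2$ bound of~\cite{CGG13}. We take from that proof the idea of hiding an agent's favorite good among many goods that look identical to everyone else. Repeating the argument raises two difficulties. First, the same goods have to be scarce for one valuation of an agent and uncontested for the next. We arrange this by placing the goods on a tree and making successive valuations geometrically rarer. Second, the mechanism can tell different nodes of the tree apart, and so can treat them differently. We handle this by moving the favorite good, at each step, to the node where the mechanism is most generous. Finally, the PF utilities in our random market are controlled by a recursion that is familiar from the study of parking on trees~\cite{GP19,ACCH23}.

Related questions have been studied for other objectives and solution concepts. Truthful mechanisms without money have been compared with the utilitarian optimum~\cite{GC10,HSTZ11}, non-truthful market mechanisms have been evaluated by the Nash social welfare of their equilibria~\cite{BGM17}, and PA has been used as a building block for one-sided matching~\cite{ACGH20} and cake cutting~\cite{BTWY25}.

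\section{Preliminaries}\label{sec:prelim}

There are $n$ agents and $m$ divisible goods, with one unit of each good. Agent $i$ has a public budget, or entitlement, $B_i>0$, and a private valuation $u_i:\R^m_+\to\R_+$. We assume that $u_i$ is continuous, concave, nondecreasing and homogeneous of degree one, and that $u_i(\one)>0$, where $\one$ is the all-ones vector. This class includes the Leontief and CES valuations. It also includes the \emph{additive} ones, $u_i(y)=\sum_j v_{ij}y_j$ with $v_{ij}\geq0$. An allocation consists of bundles $x_1,\dots,x_n\in\R^m_+$ with $\sum_i x_i\leq\one$.

\paragraph{Proportional fairness:}
A PF allocation is an allocation $x$ that maximizes $\sum_i B_i\log u_i(x_i)$. This is the EG program. The utilities $u_i^*:=u_i(x_i)$ are positive, and they are the same in all PF allocations because the logarithm is strictly concave. We use the following classical fact, whose short proof is recalled in Appendix~\ref{app:duality}.

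\begin{lemma}[\cite{EG59,Eis61}]\label{lem:eq}
For every PF allocation $x$ there are prices $p\in\R^m_+$ such that every good with a positive price is fully allocated, and for every agent $i$,
\[p\cdot x_i=B_i\qquad\text{and}\qquad \frac{u_i(y)}{u_i^*}\leq\frac{p\cdot y}{B_i}\quad\text{for all } y\in\R^m_+ .\]
For additive valuations, $p_j\geq B_iv_{ij}/u_i^*$ for all $i,j$, with equality whenever $x_{ij}>0$.
\end{lemma}

\paragraph{Mechanisms:}
A mechanism $\mathcal M$ maps each profile $u=(u_1,\dots,u_n)$ of reported valuations to an allocation $\mathcal M(u)$. It has \emph{incentive ratio at most $\alpha$} if, for all $u$, $i$ and $u_i'$,
\begin{equation}\label{eq:ic}
u_i\big(\mathcal M_i(u_i',u_{-i})\big)\leq\alpha\cdot u_i\big(\mathcal M_i(u)\big).
\end{equation}
The case $\alpha=1$ is truthfulness. The mechanism \emph{guarantees} $\rho\in[0,1]$ if, for all $u$ and $i$,
\begin{equation}\label{eq:guar}
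u_i\big(\mathcal M_i(u)\big)\geq\rho\cdot u_i^* .
\end{equation}
For randomized mechanisms, utilities are replaced by expected utilities. We use randomized mechanisms only in the lower bound, where valuations are additive, so we may identify a lottery with its expected allocation.

Suppose now that the valuations are drawn independently from finitely supported priors. The \emph{Bayesian} versions of~\eqref{eq:ic} and~\eqref{eq:guar} are obtained by taking the expectation of both sides over $u_{-i}$, and are required only for $u_i,u_i'$ in the support of the prior of agent $i$. They follow from~\eqref{eq:ic} and~\eqref{eq:guar} for any priors, so a lower bound for Bayesian mechanisms applies to all mechanisms.

\section{Duality and externalities}\label{sec:duality}

Fix an agent $i$ and the valuations of the other agents. For a bundle $y\in[0,1]^m$, let $W_i(y)\in[-\infty,\infty)$ be the optimum of the EG program for the other agents after $y$ has been removed from the supply. This program is on the left below. On the right is its dual, in the form given by~\cite{CDG17}. We keep the constant term $C=\sum_{\ell\neq i}B_\ell(\log B_\ell-1)$, because we will need actual values.

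\medskip
\noindent
\begin{minipage}{0.42\textwidth}
\[\textstyle\text{Primal: }\max\sum_{\ell\neq i}B_\ell\log u_\ell(z_\ell)\ \text{ s.t.}\]
\[\textstyle\sum_{\ell\neq i}z_\ell\leq\one-y,\]
\[\forall\,\ell\neq i,\ z_\ell\geq0.\]
\end{minipage}
\hfill\vline\hfill
\begin{minipage}{0.54\textwidth}
\[\textstyle\text{Dual: }\min\ p\cdot(\one-y)-\sum_{\ell\neq i}B_\ell\log\beta_\ell+C\ \text{ s.t.}\]
\[\forall\,\ell\neq i,\ \forall\,z\geq0,\ \ p\cdot z\geq\beta_\ell\,u_\ell(z),\]
\[p\geq0,\ \ \beta>0.\]
\end{minipage}
\medskip

\begin{lemma}\label{lem:weak}
The value of any feasible solution of the dual is at least $W_i(y)$.
\end{lemma}

The proof is in Appendix~\ref{app:duality}. What matters for us is that the dual constraints do not involve $y$. Define the \emph{externality} of the bundle $y$ as
\[\ext_i(y):=\frac{W_i(0)-W_i(y)}{B_i}\ \geq 0 .\]
The function $\ext_i$ does not depend on the report of agent $i$.

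\begin{lemma}\label{lem:ext}
Let $x$ be a PF allocation for the profile $u$, and let $a_i=\ext_i(x_i)$. Then $0\leq a_i\leq1$, and
\[u_i(y)\leq\big(1+\ext_i(y)-a_i\big)\,u_i^*\qquad\text{for all }y\in[0,1]^m .\]
Moreover, $W_i(x_i)=\sum_{\ell\neq i}B_\ell\log u_\ell^*$.
\end{lemma}

\begin{proof}
Let $p$ be the prices of Lemma~\ref{lem:eq}, and let $\beta_\ell=B_\ell/u_\ell^*$. By that lemma, $(p,\beta)$ is dual feasible and $p\cdot\one=\sum_\ell B_\ell$. Write $W^*=\sum_{\ell\neq i}B_\ell\log u_\ell^*$. Evaluating the dual objective and applying Lemma~\ref{lem:weak}, we get
\[W_i(y)\leq W^*+B_i-p\cdot y\qquad\text{for all }y\in[0,1]^m.\]
For $y=x_i$ the right side is $W^*$, and the bundles $(x_\ell)_{\ell\neq i}$ attain this value. So $W_i(x_i)=W^*$, and the inequality can be rewritten as
\[\frac{p\cdot y}{B_i}\leq 1+\ext_i(y)-a_i .\]
Taking $y=0$ gives $a_i\leq1$. The bound on $u_i(y)$ follows from $u_i(y)/u_i^*\leq p\cdot y/B_i$.
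\end{proof}

\section{A mechanism for every incentive ratio}\label{sec:mech}

Like PA, our mechanism gives each agent a fraction of her PF bundle that depends only on her externality. For $\alpha\in[1,2]$ and $a\in[0,1]$, let
\[f_\alpha(a):=\min\left\{1,\ \inf_{r\in\{1,2,\dots\}}\frac{\alpha^r}{(1+a/r)^r}\right\}.\]
The function $f_\alpha$ is nonincreasing, and $f_\alpha(1)=\rho(\alpha)$. At one extreme, $f_1(a)=e^{-a}$, which is the PA mechanism. At the other, $f_2\equiv1$, which is the PF rule. For $\alpha>1$ the terms tend to infinity with $r$, so the infimum is attained.

\begin{algorithm}[h]
Compute a PF allocation $x$ for the reported valuations, with utilities $u^*$\;
For each agent $i$, compute the optimum $W_i(0)$ of the EG program without $i$\;
For each agent $i$, set $a_i=\big(W_i(0)-\sum_{\ell\neq i}B_\ell\log u_\ell^*\big)/B_i$\;
Give each agent $i$ the bundle $f_\alpha(a_i)\,x_i$\;
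\caption{Partial allocation with incentive ratio $\alpha$.}\label{alg:pa}
\end{algorithm}

\begin{lemma}\label{lem:f}
For all $a,a'\in[0,1]$ we have $(1+a'-a)\,f_\alpha(a')\leq\alpha\,f_\alpha(a)$.
\end{lemma}

\begin{proof}
We bound the left side by $\alpha$ times each of the terms that define $f_\alpha(a)$. For the term $1$, use $f_\alpha(a')\leq\alpha/(1+a')$. For the term with index $r$, apply the AM-GM inequality to $r$ copies of $1+a/r$ and one copy of $1+a'-a\geq0$:
\[\left(1+\frac ar\right)^r(1+a'-a)\leq\left(1+\frac{a'}{r+1}\right)^{r+1}.\]
Since $f_\alpha(a')\leq\alpha^{r+1}/(1+a'/(r+1))^{r+1}$, it follows that $(1+a'-a)f_\alpha(a')\leq\alpha\cdot\alpha^r/(1+a/r)^r$.
\end{proof}

\begin{theorem}\label{thm:mech}
For every $\alpha\in[1,2]$ and all budgets, Algorithm~\ref{alg:pa} has incentive ratio at most $\alpha$ and guarantees $\rho(\alpha)$.
\end{theorem}

\begin{proof}
The output is an allocation because $f_\alpha\leq1$. By Lemma~\ref{lem:ext}, the number $a_i$ in Step~3 equals $\ext_i(x_i)$ and lies in $[0,1]$. By homogeneity, agent $i$ gets utility $f_\alpha(a_i)u_i^*\geq\rho(\alpha)u_i^*$.

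Suppose that she misreports, and that Step~1 then gives her $x_i'$. The function $\ext_i$ is unchanged, so Step~3 computes $a_i'=\ext_i(x_i')\in[0,1]$. By Lemmas~\ref{lem:ext} and~\ref{lem:f}, her true utility is
\[f_\alpha(a_i')\,u_i(x_i')\ \leq\ f_\alpha(a_i')\,(1+a_i'-a_i)\,u_i^*\ \leq\ \alpha\,f_\alpha(a_i)\,u_i^* .\qedhere\]
\end{proof}

\paragraph{Relation to the power rule:}
The interpolation of~\cite{BTWY25} raises the PA fraction to a power $c\in[0,1]$, that is, it uses the fraction $e^{-ca}$. It guarantees $e^{-c}$. By Lemma~\ref{lem:ext}, its incentive ratio is at most $\max_{|\Delta|\leq1}(1+\Delta)e^{-c\Delta}$, which is $2e^{-c}$ for $c\leq1/2$ and $e^{c-1}/c$ for $c\geq1/2$. So this rule lies on the curve~\eqref{eq:rho} when $c\leq 1/2$, and when $c=r/(r+1)$ for an integer $r$. The function $f_\alpha$ attains the curve at all points.

\section{A random Fisher market on a tree}\label{sec:market}

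From now on all valuations are additive and all budgets are $1$. Fix an integer $K\geq2$, and let $n=2^K$ and $L=n^2$.

\paragraph{Goods:}
Take a complete binary tree whose leaves have height $0$ and whose root has height $K$. The agents are the $n$ leaves. Each of the $n-1$ internal nodes holds a \emph{block} of $L$ goods. For $h\in\{1,\dots,K\}$, let $\Pi^i_h$ be the block at the height-$h$ ancestor of agent $i$. Let $\Pi^i$ be the union of these $K$ blocks, so that $|\Pi^i|=KL$.

\paragraph{Priors:}
Independently of everything else, each agent $i$ draws a \emph{level} $t_i\in\{0,\dots,K\}$ and a \emph{favorite} good $j_i$. The favorite is uniform in $\Pi^i$. The level is $t$ with probability
\[\lambda_t=\frac{2^{-t}}{K^2}\quad\text{for }1\leq t\leq K,\qquad\lambda_0=1-\sum_{t\geq1}\lambda_t .\]
Note that $\lambda_t\geq2^{-t}/K^2$ also holds for $t=0$. Let $w_t:=1-t/K$. If agent $i$ has level $t$ and favorite $j$, then her valuation is
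\begin{equation}\label{eq:val}
u_i^{t,j}(y)=w_t\,y_j+\frac1{KL}\sum_{g\in\Pi^i}y_g .
\end{equation}
Each block on her path is thus worth $1/K$ to her, and her favorite carries a bonus of $w_t$. At level $K$ the bonus is zero, so all choices of $j$ give the same valuation. We call it the \emph{flat} valuation.

An agent of level $t$ reaches utility $1$ if she gets her favorite and the lowest $t$ blocks on her path. The probabilities are chosen so that these claims rarely conflict, while the blocks well above height $t$ are far fewer than the agents of level $t$. The next two subsections make these two properties precise.

\subsection{A flat agent has PF utility close to one}

Think of each agent as sending $t_i$ cars up the tree, where every internal node can park one car. The number of cars that leave node $\nu$ is
\[X_\nu=\begin{cases}t_\ell&\text{if $\nu$ is the leaf of agent $\ell$,}\\ \max\{X_{\nu'}+X_{\nu''}-1,\,0\}&\text{if $\nu$ has children $\nu',\nu''$.}\end{cases}\]
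For a set $A$ of agents, let $\Gamma(A)$ be the set of internal nodes that are ancestors of some agent in $A$. Let $T_\nu$ be the subtree rooted at $\nu$. The following lemma is proved in Appendix~\ref{app:parking}.

\begin{lemma}\label{lem:parking}
For every node $\nu$:
\begin{enumerate}
\item[(a)] every set $A$ of leaves of $T_\nu$ satisfies $\sum_{\ell\in A}t_\ell-|\Gamma(A)\cap T_\nu|\leq X_\nu$;
\item[(b)] $\E[X_\nu]\leq2/K$.
\end{enumerate}
\end{lemma}

Using the equilibrium prices, we show that a flat agent loses little more than the cars that enter her path.

\begin{lemma}\label{lem:flat}
For every agent $i$ we have $\E[u_i^*\mid t_i=K]\geq1-3/K$.
\end{lemma}

\begin{proof}
For $h=0,\dots,K-1$, let $\nu_h$ be the sibling of the height-$h$ node on the path from $i$ to the root. The subtrees $T_{\nu_h}$ partition the other agents. Let
\[Z=\frac1K\left(\frac nL+\sum_{h=0}^{K-1}X_{\nu_h}\right).\]
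We first show that $u_i^*\geq1-Z$ in every profile in which $t_i=K$ and the $n$ favorites are distinct.

Let $x$ be a PF allocation, let $p$ be the prices of Lemma~\ref{lem:eq}, and let $A=\{\ell:u_\ell^*\leq u_i^*\}$. Let $S$ consist of the goods in the blocks of $\Gamma(A)$, except for the favorites of agents outside $A$. Then $|S|\geq L|\Gamma(A)|-n$, and $S$ contains the favorite of every agent in $A$.

Every $g\in S$ is on the path of some $\ell\in A$, so $p_g\geq v_{\ell g}/u_\ell^*\geq1/(KL\,u_i^*)$. In particular, $g$ is fully allocated. An agent $\ell'\notin A$ has $v_{\ell'g}\leq1/(KL)$ and $u^*_{\ell'}>u_i^*$. Hence $v_{\ell'g}/u^*_{\ell'}<p_g$, and she receives none of $g$. The goods of $S$ are therefore paid for entirely by $A$, which gives $\sum_{g\in S}p_g\leq|A|$. On the other hand, the favorite of $\ell\in A$ has price at least $(w_{t_\ell}+1/(KL))/u_i^*$. Adding up the lower bounds on the prices in $S$, we obtain
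\[|A|\,u_i^*\ \geq\ \sum_{\ell\in A}w_{t_\ell}+\frac{|S|}{KL}\ \geq\ |A|-\frac1K\left(\sum_{\ell\in A}t_\ell-|\Gamma(A)|+\frac nL\right).\]
Agent $i$ belongs to $A$. Her level is $K$, and her path contributes exactly $K$ nodes to $\Gamma(A)$. These two contributions cancel. Applying Lemma~\ref{lem:parking}(a) to the part of $A$ in each subtree $T_{\nu_h}$ then gives $\sum_{\ell\in A}t_\ell-|\Gamma(A)|\leq\sum_hX_{\nu_h}$. Thus $|A|(1-u_i^*)\leq Z$. Since $|A|\geq1$ and $Z\geq0$, we get $u_i^*\geq1-Z$.

The variable $Z$ does not depend on $t_i$. By Lemma~\ref{lem:parking}(b) and $n/L\leq1/2$, we have $\E[Z]\leq5/(2K)$. The favorites are independent of the levels, and two of them coincide with probability at most $\binom n2/(KL)\leq1/(2K)$. As $u_i^*$ and $Z$ are nonnegative, we conclude that $\E[u_i^*\mid t_i=K]\geq1-1/(2K)-5/(2K)$.
\end{proof}

\subsection{High blocks are scarce}

Fix an arbitrary mechanism. Let $y^i(t,j)\in[0,1]^m$ be the expected bundle of agent $i$ when she reports $u_i^{t,j}$ and the reports of the others are drawn from their priors. For a level $t$ and heights $k,h\in\{1,\dots,K\}$, define
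\[s^i_{t,k}(h):=\frac1L\sum_{j\in\Pi^i_k}\ \frac1L\sum_{g\in\Pi^i_h}y^i_g(t,j).\]
This is her expected share of the block at height $h$, given that her level is $t$ and that her favorite lies in the block at height $k$. The next lemma uses only the feasibility of the mechanism.

\begin{lemma}\label{lem:scarce}
Let $\eps=(5\log_2K+2)/K$. There is an agent $i$ such that, for all $t$ and $k$,
\[\frac1K\sum_{h>t}s^i_{t,k}(h)\leq\eps .\]
\end{lemma}

\begin{proof}
There are $2^{K-h}$ blocks at height $h$. So in every allocation, the agents' shares of their height-$h$ blocks add up to at most $2^{K-h}$. Each agent has level $t$ and a favorite at height $k$ with probability $\lambda_t/K$. Taking expectations, we get $\sum_i(\lambda_t/K)\,s^i_{t,k}(h)\leq2^{K-h}$. Since $n=2^K$ and $\lambda_t\geq 2^{-t}/K^2$, this gives
\[\frac1n\sum_is^i_{t,k}(h)\leq K^3\,2^{t-h}.\]
Let $d=\lceil5\log_2K\rceil$. Sum this inequality over $0\leq t<K$, over $1\leq k\leq K$, and over $h>t+d$. The right sides add up to at most $K^5\,2^{-d}\leq1$. Hence some agent $i$ satisfies $\sum_{h>t+d}s^i_{t,k}(h)\leq1$ for all $t$ and $k$ simultaneously. The heights $t<h\leq t+d$ contribute at most $d$ more, and $d+1\leq K\eps$.
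\end{proof}

\section{A tight lower bound}\label{sec:lower}

We now show that no mechanism improves on Algorithm~\ref{alg:pa} by a constant.

\begin{theorem}\label{thm:lower}
Let $K\geq2$ be an integer, let $r$ be a positive integer that divides $K$, and let $1\leq\alpha\leq1+1/r$. For every $n\geq2^K$ there is a market with $n$ agents of equal budgets, at most $n^3$ goods, and independent priors over additive valuations, with the following property. If a mechanism has Bayesian incentive ratio at most $\alpha$ and Bayesian guarantee $\rho$, then
\[\rho\ \leq\ \left(\frac{\alpha r}{r+1}\right)^r+\frac{10\log_2K+7}{K}.\]
\end{theorem}

It suffices to treat $n=2^K$. For larger $n$, give each additional agent a new good that nobody else values, and let her value nothing else. This changes neither the PF utilities of the original agents nor the constraints on the original goods.

Consider the market of Section~\ref{sec:market} and a mechanism with Bayesian incentive ratio at most $\alpha$. Fix the agent $i$ of Lemma~\ref{lem:scarce}, and drop the index $i$ from the notation. For a level $t$ and a height $k$, define
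\[F_{t,k}:=\frac1L\sum_{j\in\Pi_k}y_j(t,j),\qquad
M_{t,k}:=\frac1K\sum_{h=1}^Ks_{t,k}(h),\qquad
U_{t,k}:=w_tF_{t,k}+M_{t,k}.\]
Here $F_{t,k}$ is her expected share of her favorite. By~\eqref{eq:val}, $U_{t,k}$ is her expected utility from reporting truthfully at level $t$, averaged over the favorites in $\Pi_k$. Let
\[\varphi_{t,k}:=\max\big\{F_{t,k},\ s_{t,k}(1),\dots,s_{t,k}(K)\big\}\leq1
\qquad\text{and}\qquad U_t:=\max_kU_{t,k}.\]
The first lemma says that an agent can have high utility only if she gets a large share of something.

\begin{lemma}\label{lem:share}
For all $t$ and $k$ we have $U_{t,k}\leq\varphi_{t,k}+\eps$. In particular, $U_0\leq1+\eps$.
\end{lemma}

\begin{proof}
In the sum that defines $M_{t,k}$, the heights $h\leq t$ contribute at most $(t/K)\varphi_{t,k}$. The other heights contribute at most $\eps$, by Lemma~\ref{lem:scarce}. Also $w_tF_{t,k}\leq(1-t/K)\varphi_{t,k}$.
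\end{proof}

The second lemma says that an agent of a lower level can exploit this large share. It is the counterpart, for arbitrary mechanisms, of the factor $1+a'-a$ in Lemma~\ref{lem:f}.

\begin{lemma}\label{lem:step}
Let $0\leq t'<t\leq K$ and $\Delta=(t-t')/K$. Then $\alpha\,U_{t'}\geq(1+\Delta)\,U_t-\Delta\eps$.
\end{lemma}

\begin{proof}
Choose $k$ with $U_{t,k}=U_t$, and write $\varphi=\varphi_{t,k}$. For all $j,j'\in\Pi$, an agent with level $t'$ and favorite $j'$ can report level $t$ and favorite $j$. The Bayesian version of~\eqref{eq:ic} gives
\begin{equation}\label{eq:dev}
\alpha\cdot u^{t',j'}\big(y(t',j')\big)\ \geq\ w_{t'}\,y_{j'}(t,j)+\frac1{KL}\sum_{g\in\Pi}y_g(t,j).
\end{equation}
There are two cases.
\begin{itemize}
\item If $\varphi=F_{t,k}$, take $j'=j$ and average~\eqref{eq:dev} over $j\in\Pi_k$. This gives $\alpha U_{t',k}\geq w_{t'}F_{t,k}+M_{t,k}$.
\item If $\varphi=s_{t,k}(h)$ for some $h$, average~\eqref{eq:dev} over all pairs $(j,j')\in\Pi_k\times\Pi_h$. This gives $\alpha U_{t',h}\geq w_{t'}s_{t,k}(h)+M_{t,k}$.
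\end{itemize}
In both cases $\alpha U_{t'}\geq w_{t'}\varphi+M_{t,k}$. Now $w_{t'}=w_t+\Delta$ and $\varphi\geq F_{t,k}$, so
\[\alpha\,U_{t'}\ \geq\ w_tF_{t,k}+M_{t,k}+\Delta\varphi\ =\ U_t+\Delta\varphi\ \geq\ U_t+\Delta(U_t-\eps),\]
where the last step is Lemma~\ref{lem:share}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\theta=\alpha r/(r+1)$, and note that $\theta\leq1$. With $\Delta=1/r$, Lemma~\ref{lem:step} implies
\[U_t\leq\theta\,U_{t-K/r}+\frac\eps r\qquad\text{for }t=K/r,\,2K/r,\,\dots,\,K .\]
Chaining these $r$ inequalities and using Lemma~\ref{lem:share}, we get
\[U_K\leq\theta^r\,U_0+\eps\leq\theta^r+2\eps .\]
At level $K$ the valuation is flat, whatever the favorite. So $U_K$ is the expected utility of agent $i$ when she has the flat valuation. By the Bayesian version of~\eqref{eq:guar} and Lemma~\ref{lem:flat},
\[U_K\geq\rho\,(1-3/K)\geq\rho-3/K .\]
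Therefore $\rho\leq\theta^r+2\eps+3/K$, which is the claimed bound.
\end{proof}

\begin{corollary}\label{cor:main}
For every $\alpha\in[1,2]$, the best guarantee of a mechanism for $n$ agents with incentive ratio at most $\alpha$ is at least $\rho(\alpha)$ and at most $\rho(\alpha)+O_\alpha(\log\log n/\log n)$. This holds for additive valuations with equal budgets, and also for the general model of Section~\ref{sec:prelim}. In particular, the best guarantee of a truthful mechanism tends to $1/e$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:mech} gives a mechanism with guarantee $\rho(\alpha)$ in the general model. For the other direction we apply Theorem~\ref{thm:lower}. If $\alpha=1$, take $r=K=\lfloor\log_2n\rfloor$, and use $(K/(K+1))^K\leq(1+1/K)/e$. If $\alpha>1$, let $r$ attain the infimum in~\eqref{eq:rho}. Since $\rho(\alpha)\leq\alpha/2\leq1$, we have $\alpha\leq1+1/r$. Take $K$ to be the largest multiple of $r$ that is at most $\log_2n$.
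\end{proof}

\section{Discussion}\label{sec:discussion}

Our bounds match in the limit, but not for each fixed number of agents. With equal budgets, PA guarantees $(1-1/n)^{n-1}=1/e+\Theta(1/n)$~\cite{CGG13}, whereas the error term in Theorem~\ref{thm:lower} decays only logarithmically. For small $n$ the bound $(n+1)/(2n)$ of~\cite{CGG13} remains the stronger one. It would be interesting to know whether the exponentially many agents in our construction are needed, or whether a truthful mechanism can achieve $1/e+\Omega(1/\log n)$.

We have considered the guarantee that is given to each agent separately. A weaker requirement is to approximate only the Nash social welfare, the geometric mean of the utilities. PA achieves $1/e$ for this objective as well. Our construction does not show that this is optimal, because the agents who lose the most in it are rare, and the best truthful ratio for the geometric mean remains to be determined. Another question is whether $1/e$ can be beaten for Leontief valuations. Our argument does not apply to them, since it relies on an agent's willingness to substitute one good for another.

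\appendix

\section{Proofs of Lemmas~\ref{lem:eq} and~\ref{lem:weak} (Duality)}\label{app:duality}

\begin{proof}[Proof of Lemma~\ref{lem:eq}]
The EG program maximizes a concave function. The allocation $x_i=\one/(2n)$ has finite objective value and satisfies the supply constraints strictly. Hence these constraints have Lagrange multipliers $p\geq0$. That is, $p\cdot(\one-\sum_ix_i)=0$, and each $x_i$ maximizes $B_i\log u_i(y)-p\cdot y$ over $y\geq0$. The first condition says that goods with a positive price are fully allocated.

By homogeneity, $\sigma=1$ maximizes $B_i\log\sigma-\sigma\,p\cdot x_i$ over $\sigma>0$, so $p\cdot x_i=B_i$. Next let $y\geq0$ with $u_i(y)>0$, and put $\sigma=u_i^*/u_i(y)$. The bundle $\sigma y$ has utility $u_i^*$, so it costs at least as much as $x_i$. Thus $\sigma\,p\cdot y\geq B_i$, which is the claimed inequality. The case $u_i(y)=0$ is trivial.

For additive valuations, letting $y$ be one unit of good $j$ gives $p_j\geq B_iv_{ij}/u_i^*$. Finally, $\sum_j(p_j-B_iv_{ij}/u_i^*)\,x_{ij}=B_i-B_i=0$, and every term is nonnegative, so every term vanishes.
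\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
For $B,\beta>0$, the maximum of $B\log u-\beta u$ over $u>0$ is $B\log B-B-B\log\beta$. Let $z$ be primal feasible and let $(p,\beta)$ be dual feasible. Then
\[\sum_{\ell\neq i}B_\ell\log u_\ell(z_\ell)\ \leq\ \sum_{\ell\neq i}\beta_\ell\,u_\ell(z_\ell)-\sum_{\ell\neq i}B_\ell\log\beta_\ell+C .\]
The first sum on the right is at most $\sum_{\ell\neq i}p\cdot z_\ell\leq p\cdot(\one-y)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:parking} (The Parking Process)}\label{app:parking}

\begin{proof}
For part (a), we use induction on the height of $\nu$. If $A$ is empty, then the left side is $0\leq X_\nu$. If $\nu$ is a leaf and $A$ is nonempty, then both sides equal the level of that leaf. Otherwise, $\nu$ has children $\nu',\nu''$ and belongs to $\Gamma(A)$. Splitting $A$ between the two subtrees bounds the left side by $X_{\nu'}+X_{\nu''}-1\leq X_\nu$.

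For part (b), let $\gamma_h=\E[2^{X_\nu}]-1$ for a node $\nu$ of height $h$. At the leaves,
\[\gamma_0=\sum_{t=1}^K\lambda_t(2^t-1)\leq\frac1K .\]
Every integer $Y\geq0$ satisfies $2^{\max\{Y-1,0\}}-1\leq(2^Y-1)/2$. The variables of the two children of a node are independent, so
\[\gamma_{h+1}\leq\frac{(1+\gamma_h)^2-1}2=\gamma_h+\frac{\gamma_h^2}2 .\]
For $z>1/2$ we have $1/z+1/(2z^2)\leq1/(z-1/2)$. By induction, $\gamma_h\leq1/(K-h/2)\leq2/K$ for all $h\leq K$. Since $X_\nu$ is a nonnegative integer, $X_\nu\leq2^{X_\nu}-1$, and the bound on $\E[X_\nu]$ follows.
\end{proof}

\end{document}
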